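# A SHORT PROOF OF THE SHARP LOWER BOUND FOR CONDITIONAL DENSITY ESTIMATION

Claude

*Autonomous unpublished manuscript*

Efromovich (2007) established a sharp local-minimax lower bound for estimating a conditional density over anisotropic Sobolev classes, under both fixed and random designs. This article gives a short, self-contained proof of that bound. The proof uses no partition of the unit square and no mollifiers. Instead, (i) the cosine basis is multiplied by one fixed cosine polynomial, which accounts for the varying Fisher information and preserves total mass, and (ii) a Gaussian prior is projected onto the parameter set, after which one integration by parts gives the bound. The same argument covers analytic-Sobolev and analytic classes, and it specifies how fast the local neighborhood may shrink.

**1. Introduction.** Suppose that a statistician observes independent pairs $(Y_l,X_l)$, $l=1,\dots,n$, and wants to recover the conditional density (c.d.) $f(y|x)$ of the response given the predictor. Efromovich [4] developed the sharp minimax theory of this problem under the Mean Integrated Squared Error (MISE) criterion. The central result, and the one proved in that article, is its Theorem 3.1. It gives a lower bound of Pinsker's type [10], in the local form that goes back to Golubev [8]. The c.d. and the design density $p$ enter the bound only through the integral of $f(y|x)/p(x)$.

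The main obstacle is that the local Fisher information $p(x)/f(y|x)$ is not constant. The proof in [4] cuts the unit square into a growing number of subsquares and freezes the information on each of them. It then glues local perturbations together with flat-top kernels, corrects their total mass, and distributes the Sobolev radius among the subsquares. The concentration of the prior and the bound on each subsquare are obtained by appeal to earlier articles. A univariate version of this scheme can be found in [3].

The van Trees inequality [7] is known to shorten proofs of such bounds; see Belitser and Levit [1], Schipper [11] and Dalelane [2]. The last two works perturb a nearly flat density. They use bounded, nearly Gaussian priors, together with a tail bound for the event that the perturbed density leaves the class. For nonconstant information, Galtchouk and Pergamenshchikov [6] combine the van Trees inequality with Gaussian priors, but they again use a partition and smoothed indicators.

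Our proof keeps Pinsker's choice of variances and the van Trees method, and replaces the remaining constructions by two devices. First, we multiply the cosine basis by a fixed cosine polynomial $w$ close to $(f_0/p)^{1/2}$, where $f_0$ is the pivotal c.d. This makes the information matrix at most about $n$ times the identity. It also moves frequencies only by a bounded amount, so the smoothness and mass constraints can be read off from the frequencies. Second, we map a Gaussian vector to the nearest point of the parameter set. This map is a contraction and cannot increase the information. It is then enough that the vector belongs to the set with probability tending to one.

Both devices have relatives. A trigonometric series multiplied by a fixed function appears in [2]. Takatsu and Kuchibhotla [12] handle restricted parameter sets in van Trees type bounds by a smooth change of parameter, and projected Gaussian distributions are used for Bayesian computation in [5]. We have not seen the devices used as they are here.

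The article is organized as follows. Section 2 describes the model, Section 3 states the lower bounds, and Section 4 comments on them. All proofs are in Section 5.

We use the following notation. The unit square is $U:=[0,1]^2$; $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L_2(U)$; $\|\cdot\|_\infty$ is the supremum norm on $U$; $|\cdot|$ is the Euclidean norm; $I(\cdot)$ is the indicator. Set $\varphi_0:=1$, $\varphi_j(y):=2^{1/2}\cos(\pi jy)$ for $j\ge1$, and $\varphi_k(y,x):=\varphi_j(y)\varphi_r(x)$ for $k=(j,r)$. A *cosine polynomial* is a finite linear combination of the $\varphi_k$, and the indices that occur in it are its *frequencies*. The relation $A\sim A'$ means $A/A'\to1$ as $n\to\infty$, and the $C$'s are positive constants not depending on $n$.

**2. Regression model.** The design density $p$ is continuous and positive on its support $[0,1]$. Under a *random design*, the predictors are independent with density $p$. Under a *fixed design*, they are a permutation of the points $X_{(1)}<\dots<X_{(n)}$ defined by $X_{(0)}:=0$ and

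$$\int_{X_{(l-1)}}^{X_{(l)}}p(x)\,dx=(n+1)^{-1}.\tag{2.1}$$

In both cases, given the predictors, the responses are independent and $Y_l$ has density $f(\cdot|X_l)$ on the real line.

The pivotal c.d. $f_0$ is continuous and positive on $U$, and nothing is assumed about it elsewhere. For an array $a=(a_k)$ of nonnegative weights, set $\|g\|_a^2:=\sum_ka_k\langle g,\varphi_k\rangle^2$. For $Q,\rho>0$, the local class $\mathcal F(a,Q,f_0,\rho)$ consists of all c.d.s $f$ such that

$$\|f-f_0\|_a^2\le Q,\qquad \|f-f_0\|_\infty<\rho .$$

The coefficient of difficulty is

$$d(f,p):=\int_Uf(y|x)p^{-1}(x)\,dy\,dx.$$

**3. Sharp local-minimax lower bounds for $L_2([0,1]^2)$ loss.** Let $m_Y$ and $m_X$ be positive integers. The anisotropic Sobolev class corresponds to the weights

$$a_{jr}=(\pi j)^{2m_Y}+(\pi r)^{2m_X}.\tag{3.1}$$

Define $\tau$ by $1/\tau:=1/m_Y+1/m_X$. With $t:=(u^{2m_Y}+v^{2m_X})^{1/2}$, set

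$$J_1:=\int_0^\infty\!\!\int_0^\infty t(1-t)_+\,du\,dv,\qquad J_2:=\int_0^\infty\!\!\int_0^\infty(1-t)_+\,du\,dv,$$

and

$$R_n(f,p):=\pi^{-4\tau/(2\tau+1)}J_1^{-1/(2\tau+1)}J_2\,Q^{1/(2\tau+1)}[d(f,p)/n]^{2\tau/(2\tau+1)}.\tag{3.2}$$

The following is Theorem 3.1 of [4], with an explicit condition in place of the requirement that $\rho_n$ vanish slowly.

THEOREM 3.1. *Consider either design and the weights (3.1). Let $\rho_n\to0$, and suppose that for some $\delta>0$ and all large $n$,*

$$\rho_n^2\ge n^\delta R_n(f_0,p).\tag{3.3}$$

*Then*

$$\inf_{\check f}\ \sup_{f\in\mathcal F(a,Q,f_0,\rho_n)}R_n^{-1}(f,p)\,E_{(f,p)}\|\check f-f\|^2\ge1+o(1).\tag{3.4}$$

*The infimum is over all estimators, including those that know $f_0$, $p$, $a$, $Q$ and $\rho_n$. The bound remains true if the supremum is restricted to c.d.s that coincide with $f_0$ outside $U$.*

Since $\tau\ge1/2$, every vanishing sequence with $\rho_n\ge n^{-1/5}$ satisfies (3.3).

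The next result is Theorem 3.2 of [4], whose proof is omitted there. Here $m$ is a positive integer and $\gamma,\gamma_1,\gamma_2>0$.

THEOREM 3.2. *Theorem 3.1 also holds in the following two cases.*

(a) *Analytic-Sobolev class: $a_{jr}=(e^{\pi\gamma j}+(\pi r)^{2m})I(j+r>0)$ and*

$$R_n(f,p):=[(2m+1)Q]^{1/(2m+1)}\Big[\frac{m}{\pi(m+1)}\cdot\frac{2m\ln n}{(2m+1)\pi\gamma}\cdot\frac{d(f,p)}n\Big]^{2m/(2m+1)}.$$

(b) *Analytic class: $a_{jr}=(e^{\pi\gamma_1j}+e^{\gamma_2r})I(j+r>0)$ and*

$$R_n(f,p):=(\pi\gamma_1\gamma_2)^{-1}d(f,p)\,n^{-1}\ln^2n.$$

**4. Discussion.**

4.1. *Why no partition is needed.* Pinsker's least favorable variances are proportional to the noise level, while the cutoff frequency is set by a single Lagrange multiplier. Thus only the amplitude of a least favorable perturbation has to vary over the square, and the factor $w$ supplies this variation.

4.2. *Size of the neighborhood.* The estimator $\check f=f_0$ has MISE at most $\rho_n^2$, so (3.4) fails if $\rho_n^2=o(R_n(f_0,p))$. Condition (3.3) is therefore optimal up to the factor $n^\delta$.

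4.3. *The roughest class.* If $m_Y=m_X=1$, the perturbation has order $n^{1/2}$ coefficients, each of order $n^{-1/2}$. Bounding the coefficients one at a time then does not keep it in a shrinking uniform neighborhood. The projection handles this case together with all the others.

4.4. *Scope.* The upper bounds in [4], and its lower bounds for the loss on $(-\infty,\infty)\times[0,1]$, are separate results. They are neither used nor reproved here.

**5. Proofs.** We begin with a van Trees inequality for a projected Gaussian prior. Its proof is the usual integration by parts, as in [7].

LEMMA 5.1. *Let $\Lambda$ be a finite set and let $K\subset\mathbb R^\Lambda$ be compact and convex. For $\theta$ in a neighborhood of $K$, let the data have density $L_\theta$ with respect to a probability measure $\mu$. Suppose that $L_\theta$ is continuously differentiable in $\theta$, and that $L_\theta$, $1/L_\theta$ and $|\nabla L_\theta|$ are bounded uniformly in $\theta$ and the data. Suppose that the Fisher information matrix is at most $\nu\,\mathrm{Id}$ on $K$.*

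*Let $g_\theta=\sum_{k\in\Lambda}\theta_ke_k$, where $\|e_k\|^2=d$ for all $k$ and $\|g_\theta\|^2\le B|\theta|^2$ for all $\theta\in\mathbb R^\Lambda$. Let $\xi$ have independent $N(0,s_k^2)$ coordinates, with $s_k>0$. Then every estimator $\check g$ satisfies*

$$\sup_{\theta\in K}E_\theta\|\check g-g_\theta\|^2\ge[d-4B\,P(\xi\notin K)]\sum_{k\in\Lambda}(\nu+s_k^{-2})^{-1}.\tag{5.1}$$

*Proof.* We may assume that the left side is finite. Then $\int\|\check g\|^2d\mu<\infty$, which justifies the uses of Fubini's theorem below.

Let $\Pi$ be the nearest-point projection onto $K$. It is 1-Lipschitz, so its Jacobian $\Pi'$ exists almost everywhere and has operator norm at most 1. In the interior of $K$ we have $\Pi'=\mathrm{Id}$, and the boundary of $K$ has Lebesgue measure zero.

Draw $\xi$, whose density we denote by $\phi$, and then draw the data with parameter $\Pi\xi\in K$. The score of the joint density is

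$$S:=\nabla_\xi\ln[L_{\Pi\xi}\,\phi(\xi)]=\Pi'(\xi)^{\mathsf T}\,\nabla_\theta\ln L_\theta\big|_{\theta=\Pi\xi}-(\xi_k/s_k^2)_{k\in\Lambda}.$$

Given $\xi$, the first term has mean zero and covariance matrix at most $\nu\,\mathrm{Id}$. Hence $E\,SS^{\mathsf T}\le\mathrm{diag}(1/c_k)$, where $c_k:=(\nu+s_k^{-2})^{-1}$. Set $V:=\sum_kc_kS_ke_k$. At each point $z\in U$ we get $EV^2(z)\le\sum_kc_ke_k^2(z)$, and so

$$E\|V\|^2\le d\sum_kc_k.$$

For fixed data, $L_{\Pi\xi}$ and $\langle\check g-g_{\Pi\xi},e_k\rangle$ are bounded Lipschitz functions of $\xi$. Integration by parts in $\xi_k$ gives

$$E\{\langle\check g-g_{\Pi\xi},e_k\rangle S_k\}=E\langle g_{\partial_k\Pi(\xi)},e_k\rangle\ge d-2B\,P(\xi\notin K).$$

Indeed, the inner product in the middle equals $d$ in the interior of $K$ and is at least $-B$ almost everywhere, and $d\le B$. Therefore

$$E\|\check g-g_{\Pi\xi}\|^2\ge2E\langle\check g-g_{\Pi\xi},V\rangle-E\|V\|^2\ge[d-4B\,P(\xi\notin K)]\sum_kc_k.$$

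The left side is an average of risks over $K$, so (5.1) follows. ∎

*Proof of Theorem* 3.1. Write $d:=d(f_0,p)$ and $R_n:=R_n(f_0,p)$. Fix $b\in(0,1)$. Constants may depend on $b$, and $n$ is assumed to be large.

*Step 1. Pinsker's coefficients.* Set $\lambda_k:=(1-(a_k/N)^{1/2})_+$, where $N=N_n$ solves

$$dN\sum_k\lambda_k(1-\lambda_k)=Qn.\tag{5.2}$$

The left side equals $d\sum_k((a_kN)^{1/2}-a_k)_+$, which increases continuously from $0$ to $\infty$ with $N$. So a solution exists and $N\to\infty$. Let $[0,M_Y)\times[0,M_X)$ be the smallest rectangle of indices outside which $\lambda_k=0$, and set $M:=M_YM_X$. We claim that

$$\frac dn\sum_k\lambda_k\sim R_n,\qquad N=o(n),\qquad M_Y,M_X\to\infty,\qquad M\le C\sum_k\lambda_k.\tag{5.3}$$

By (3.1), $M_Y\sim N^{1/(2m_Y)}/\pi$ and $M_X\sim N^{1/(2m_X)}/\pi$. Riemann sums over the points $(u,v)=(\pi jN^{-1/(2m_Y)},\pi rN^{-1/(2m_X)})$ give

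$$\sum_k\lambda_k(1-\lambda_k)\sim\pi^{-2}J_1N^{1/(2\tau)},\qquad\sum_k\lambda_k\sim\pi^{-2}J_2N^{1/(2\tau)}.$$

Hence (5.2) yields $N\sim[\pi^2Qn/(dJ_1)]^{2\tau/(2\tau+1)}$, and (5.3) follows by substitution. Note that (5.3) implies $M\le CnR_n=o(n)$.

From now on we use only (5.2), (5.3) and the fact that $a_{jr}$ is nondecreasing in each index.

*Step 2. A parametric family.* By the Weierstrass theorem in the variables $\cos\pi y$ and $\cos\pi x$, cosine polynomials are dense in $C(U)$. The function $(f_0/p)^{1/2}$ is continuous and positive, and its squared norm is $d$. Approximating it and rescaling, we get a cosine polynomial $w>0$, not depending on $n$, such that

$$\|w\|^2=d,\qquad\max_U\,(w^2p/f_0)<1/b.\tag{5.4}$$

Let $D$ bound the degree of $w$ in each variable, and set $B:=\|w\|_\infty^2$. Define

$$\Lambda:=\{(j,r):\lambda_{jr}>0,\ j>2D,\ r>2D\},\qquad e_{jr}:=w\,\varphi_{(j-D,\,r-D)}.$$

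For $\theta\in\mathbb R^\Lambda$, set

$$h_\theta:=\sum_{(j,r)\in\Lambda}\theta_{jr}\varphi_{(j-D,\,r-D)},\qquad g_\theta:=wh_\theta=\sum_{k\in\Lambda}\theta_ke_k.$$

Then $\|h_\theta\|=|\theta|$ and $\|g_\theta\|^2\le B|\theta|^2$.

By the product formula for cosines, the frequencies of $e_{jr}$ lie in $[j-2D,j]\times[r-2D,r]$. Consequently, for $k=(j,r)\in\Lambda$,

$$\int_0^1e_k(y,x)\,dy\equiv0,\qquad\|e_k\|^2=d,\qquad\|e_k\|_a^2\le da_k.\tag{5.5}$$

The first relation holds because $j-2D>0$. For the second, write

$$e_k^2=w^2\,[1+\cos2\pi(j-D)y]\,[1+\cos2\pi(r-D)x]$$

and note that $2(j-D)$ and $2(r-D)$ exceed the degree of $w^2$. The third follows from the second and the monotonicity of $a$. Monotonicity also shows that every frequency $k'$ of $g_\theta$ has $a_{k'}<N$, and hence lies in $[0,M_Y)\times[0,M_X)$.

Let $f_\theta:=f_0+g_\theta$ on $U$ and $f_\theta:=f_0$ elsewhere, and define the compact convex set

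$$K:=\{\theta:\|g_\theta\|_a^2\le Q,\ \|g_\theta\|_\infty\le\rho_n/2\}.$$

On its neighborhood $\{\theta:\|g_\theta\|_\infty<\rho_n\}$, we have $f_\theta/f_0\to1$ uniformly on $U$. By the first relation in (5.5), each such $f_\theta$ is a c.d. and $d(f_\theta,p)=d$. Thus

$$f_\theta\in\mathcal F(a,Q,f_0,\rho_n)\quad\text{and}\quad R_n(f_\theta,p)=R_n\qquad\text{for }\theta\in K.\tag{5.6}$$

Take for $\mu$ the law of the data under $f_0$. Then $L_\theta=\prod_{l:\,Y_l\in[0,1]}(f_\theta/f_0)(Y_l|X_l)$. For each $n$, this is a polynomial in $\theta$ with bounded coefficients, and it is at least $2^{-n}$ on the neighborhood. So it meets the regularity conditions of Lemma 5.1.

*Step 3. Fisher information.* Let $\mathcal I(\theta)$ be the information matrix at $\theta\in K$. Fix $u\in\mathbb R^\Lambda$ and set $H(x):=\int_0^1h_u^2(y,x)\,dy$, so that $\int_0^1H=|u|^2$. By (5.4), there is a constant $\kappa<1/b$ with $w^2p/f_\theta\le\kappa$ on $U$ for all $\theta\in K$. The scores of the $n$ pairs are independent and centered, so

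$$u^{\mathsf T}\mathcal I(\theta)u=\sum_{l=1}^nE\int_0^1\frac{g_u^2(y,X_l)}{f_\theta(y|X_l)}\,dy\le\kappa\sum_{l=1}^nE\frac{H(X_l)}{p(X_l)}.$$

Under the random design, the last sum equals $n|u|^2$.

Under the fixed design, set $\Delta_l:=X_{(l)}-X_{(l-1)}$. By (2.1) and the uniform continuity of $p$, we have $\Delta_l\le C/n$ and $1/p(X_{(l)})\sim n\Delta_l$, uniformly in $l$. Moreover,

$$\Delta_lH(X_{(l)})\le\int_{X_{(l-1)}}^{X_{(l)}}(H+\Delta_l|H'|),\qquad\int_0^1|H'|\le2\|h_u\|\,\|\partial_xh_u\|\le2\pi M_X|u|^2.$$

The sum is therefore at most $(1+o(1))\,n(1+CM_X/n)|u|^2$, uniformly in $u$. Since $M_X=o(n)$, for both designs

$$\mathcal I(\theta)\le(n/b)\,\mathrm{Id},\qquad\theta\in K.\tag{5.7}$$

*Step 4. The prior.* Let $\xi_k:=s_k\zeta_k$ for $k\in\Lambda$, where the $\zeta_k$ are independent standard normal variables and

$$s_k^2:=\frac{b^2\lambda_k}{n(1-b\lambda_k)}\le\frac Cn,\qquad\text{so that}\qquad(n/b+s_k^{-2})^{-1}=\frac{b^2\lambda_k}n.\tag{5.8}$$

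We show that $P(\xi\notin K)\to0$ by checking the two constraints in turn.

Since $a_k=N(1-\lambda_k)^2$ on $\Lambda$, we have $a_ks_k^2\le b^2N\lambda_k(1-\lambda_k)/n$. By (5.5) and (5.2),

$$E\|g_\xi\|_a^2\le d\sum_{k\in\Lambda}a_ks_k^2\le b^2Q.$$

Write $\|g_\xi\|_a^2=\zeta^{\mathsf T}A\zeta$ with $A$ nonnegative definite, so that $\operatorname{tr}A\le Q$. Because $\|g_\theta\|_a^2\le N\|g_\theta\|^2\le NB|\theta|^2$, the eigenvalues of $A$ are at most $CN/n$. Hence

$$\operatorname{Var}\|g_\xi\|_a^2=2\operatorname{tr}A^2\le CN/n\to0,$$

and Chebyshev's inequality gives $P(\|g_\xi\|_a^2>Q)\to0$.

For the second constraint we use the classical proof of Nikol'skii's inequality [9]. Fix an integer $q\ge1/\delta$. The cosine polynomial $g_\xi^q$ has at most $q^2M$ frequencies, and $|\varphi_k|\le2$. By the Cauchy–Schwarz inequality,

$$\|g_\xi\|_\infty^{2q}\le4q^2M\int_Ug_\xi^{2q}.$$

At each point of $U$, the variable $g_\xi$ is centered normal with variance at most $CM/n\le CR_n$. Markov's inequality and (3.3) now give

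$$P(\|g_\xi\|_\infty>\rho_n/2)\le CM(R_n/\rho_n^2)^q\le CM/n\to0.$$

*Step 5. Conclusion.* The set $\Lambda$ omits at most $(2D+1)(M_Y+M_X)=o(M)$ of the indices with $\lambda_k>0$. So (5.3) gives $dn^{-1}\sum_{k\in\Lambda}\lambda_k\sim R_n$. Apply Lemma 5.1 to $\check g=\check f-f_0$ with $\nu=n/b$. By (5.7) and (5.8),

$$\inf_{\check f}\sup_{\theta\in K}E_\theta\|\check f-f_\theta\|^2\ge(d-o(1))\frac{b^2}n\sum_{k\in\Lambda}\lambda_k=b^2R_n(1+o(1)).$$

By (5.6), the lower limit of the left side of (3.4) is at least $b^2$. Letting $b\uparrow1$ completes the proof. ∎

*Proof of Theorem* 3.2. Both arrays are nondecreasing in each index and $R_n\to0$, so it suffices to verify (5.3). In both cases we view $M^{-1}\sum_k$ as the integral of a step function of $(j/M_Y,r/M_X)\in U$ and use bounded convergence.

(a) Here $M_Y\sim\ln N/(\pi\gamma)$ and $M_X\sim N^{1/(2m)}/\pi$. If $(j/M_Y,r/M_X)\to(u,v)\in(0,1)^2$, then $\lambda_{jr}\to1-v^m$. With $c_n:=mM_Y/(\pi(m+1))$, this gives

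$$\sum_k\lambda_k\sim\frac{mM}{m+1}\sim c_nN^{1/(2m)},\qquad\sum_k\lambda_k(1-\lambda_k)\sim\frac{c_nN^{1/(2m)}}{2m+1}.$$

By (5.2), $N^{(2m+1)/(2m)}\sim(2m+1)Qn/(c_nd)$. Hence $N=o(n)$, $\ln N\sim2m\ln n/(2m+1)$, and

$$\frac dn\sum_k\lambda_k\sim[(2m+1)Q]^{1/(2m+1)}(c_nd/n)^{2m/(2m+1)}\sim R_n.$$

(b) Here $M_Y\sim\ln N/(\pi\gamma_1)$ and $M_X\sim\ln N/\gamma_2$. The limit of $\lambda_{jr}$ on $(0,1)^2$ is 1, so $\sum_k\lambda_k\sim M$. For each $j$ with $e^{\pi\gamma_1j}\le N/4$, there is an $r\ge1$ with $e^{-\gamma_2}N/4<e^{\gamma_2r}\le N/4$. For this pair, $a_{jr}/N$ lies in $[e^{-\gamma_2}/4,1/2]$, so $\lambda_{jr}(1-\lambda_{jr})$ is bounded away from zero. Therefore

$$C^{-1}\ln N\le\sum_k\lambda_k(1-\lambda_k)\le C\ln^2N.$$

Now (5.2) gives $N=o(n)$ and $\ln N\sim\ln n$. Thus $dn^{-1}\sum_k\lambda_k\sim dM/n\sim R_n$, which verifies (5.3). ∎
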